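\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{Result}{Main Result}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\MVol}{\mathrm{MVol}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\spn}{\mathrm{span}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Normal complexes for all convex divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nathanson and Ross expressed the top degree of a pseudo-cubical divisor on a simplicial tropical fan as the volume of a normal complex. We remove the pseudo-cubical hypothesis. For every convex divisor and every inner product, we construct a canonical normal complex whose volume is the top degree. It is their complex for pseudo-cubical divisors, and it is the normal polytope for complete fans. We also prove that the volume of the orthogonal truncation of the fan is at most the degree, and we characterize equality. Examples show that the pseudo-cubical hypothesis excludes ample classes on Bergman fans, and all ample classes on some smooth projective toric threefolds, however the inner product is chosen.
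\end{abstract}

\maketitle

\section{Introduction}

On a complete toric variety, the top degree of a nef divisor is the volume of a polytope. The work of Adiprasito, Huh, and Katz \cite{AHK} has led one to expect that much of this picture survives on noncomplete fans, such as Bergman fans of matroids, with \emph{convex} divisors in the role of nef divisors. Nathanson and Ross \cite{NR} proposed a replacement for the polytope. Using an inner product, they truncated the cones of a simplicial tropical fan by hyperplanes normal to the rays, and they proved that the volume of the resulting \emph{normal complex} is the top degree. Their theorem assumes that the divisor is \emph{pseudo-cubical}, meaning that the hyperplanes belonging to each cone meet inside that cone.

This assumption is much stronger than convexity, and it has persisted in later work. Nowak, O'Melveny, and Ross \cite{NOR} extended the theorem to mixed volumes under the same hypothesis. Clader, Damiolini, Eur, Huang, and Li \cite{CDEHL} went beyond it for the special fans attached to multimatroids. For general fans, what has been available outside the pseudo-cubical cone is a formula in terms of \emph{signed} volumes \cite[Remark~2.10]{NR}; see also \cite{Schneider}. One is left with the question: \emph{Is the top degree of every convex divisor on every tropical fan the volume of a normal complex?} In this paper we show that it is.

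\subsection{Summary of results}

Let $\Sigma$ be a simplicial tropical $d$-fan in an inner product space, and let $z\in\R^{\Sigma(1)}$ represent a divisor $D$. Each cone $\tau$ determines a polyhedron $F_\tau(z)$, a local version of the face of the normal polytope dual to $\tau$, and $z$ is convex exactly when all of these polyhedra are nonempty. The vertices used in \cite{NR} are the points nearest to the origin on the affine spaces cut out by the equations of the $F_\tau(z)$. We take the nearest points on the polyhedra themselves. Joining them along flags of cones gives the normal complex $C(z)$. It may leave the support of $\Sigma$, so we also construct a \emph{straightened} normal complex $C^\flat(z)$ inside the support. Section~\ref{sec:def} contains the definitions.

\begin{Result}
For every inner product and every convex value $z$,
\[
\deg(D^d)=\Vol(C(z))=\Vol(C^\flat(z)).
\]
If $z$ is pseudo-cubical, then $C(z)$ and $C^\flat(z)$ are both the normal complex of \cite{NR}. If $\Sigma$ is complete, then $C(z)$ is the normal polytope.
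\end{Result}

All volumes here are unsigned. The result contains both \cite[Theorem~6.3]{NR} and the toric volume formula for nef divisors, neither of which contains the other. Its range is optimal: even if curved cells are allowed, only convex values have normal complexes with positively oriented cells (Proposition~\ref{prop:optimal}).

\subsubsection{Orthogonal truncations}

The introduction of \cite{NR} describes the normal complex as the intersection of $\Sigma$ with the normal polyhedron $P$ of $z$. This intersection makes sense for every $z$, and Theorem~\ref{thm:trunc} determines how far the original formula holds for it. For every convex $z$,
\[
\Vol(\Sigma\cap P)\leq\deg(D^d).
\]
When $z$ has positive entries, equality holds if and only if the support function of $P$ represents $z$ on $|\Sigma|$ and the nearest-point projection onto $P$ maps $|\Sigma|$ into itself.

\subsubsection{The limits of the cubical hypothesis}

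One might hope to reach every strictly convex divisor with the theorem of \cite{NR} by adapting the inner product and the representative $z$. In Section~\ref{sec:examples} we show that this fails for the uniform matroid $U_{3,6}$, and we construct a smooth projective toric threefold on which no ample class can be reached. We also show that one feature of the pseudo-cubical theory must be given up: the cell of $C(z)$ over a cone need not be convex, wherever its vertices are placed in the $F_\tau(z)$.

\subsection{Relation to other work}

Our flag triangulation is that of \cite{NR} with new vertices. The algebraic step \eqref{eq:step} is the standard reason that convex divisors have nonnegative degrees \cite{AHK,Ross}. Inner products were used earlier by Thomas \cite{Thomas} to select cycles representing products of toric divisors.

The proof of Theorem~\ref{thm:trunc} takes two ideas from pluripotential theory: total Monge--Amp\`ere mass is a degree, and mass can be detected by taking the maximum of two potentials. Tropical forms of that theory are developed in \cite{Lagerberg,BBS,BMP,Lin,APW}. We prove the statements we need directly.

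For complete fans, cubical values correspond to the perfectly centered polytopes of \cite{FW}, and Dobbins \cite{Dobbins} found a combinatorial type of $4$-polytope with no such realization. In contrast with our threefold, every Bergman fan has some cubical value \cite{NR,BDNPP}.

\section{Convex values and their normal complexes}\label{sec:def}

This section gives the definitions and states the two main theorems precisely.

\subsection{Fans, Chow rings, and volumes}

Let $N_\R$ be a finite-dimensional real vector space with inner product $*$ and norm $|\cdot|$. Let $\Sigma$ be a simplicial fan in $N_\R$, pure of dimension $d\geq1$, with a chosen generator $u_\rho$ on each ray. We identify a cone with its set of rays, and we write $\lk(\tau)$ for the set of rays $\rho\notin\tau$ with $\tau\cup\rho\in\Sigma$.

The \textbf{Chow ring} $A^\bullet(\Sigma)$ is the commutative $\R$-algebra generated by classes $X_\rho$, subject to two kinds of relations. The product over a set of rays that is not a cone vanishes, and $\sum_\rho(v*u_\rho)X_\rho=0$ for all $v\in N_\R$. Put $X_\sigma=\prod_{\rho\in\sigma}X_\rho$ and $D(z)=\sum_\rho z_\rho X_\rho$. Let $\phi_z$ be the function on $|\Sigma|$ that is linear on each cone and has $\phi_z(u_\rho)=z_\rho$.

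A weight $\omega:\Sigma(d)\to\R_{>0}$ makes $\Sigma$ a \textbf{tropical fan} if
\[
\sum_{\rho\in\lk(\tau)}\omega(\tau\cup\rho)u_\rho\in\spn(\tau)\quad\text{for all }\tau\in\Sigma(d-1).
\]
In that case there is a linear map $\deg:A^d(\Sigma)\to\R$ with $\deg(X_\sigma)=\omega(\sigma)$ \cite[Proposition~6.1]{NR}.

For $\sigma\in\Sigma(k)$, define $\pi_\sigma:N_\R\to\R^\sigma$ by $\pi_\sigma(v)=(v*u_\rho)_{\rho\in\sigma}$. For $S\subseteq N_\R$, let $\Vol_\sigma(S)$ be $k!$ times the Lebesgue measure of $\pi_\sigma(S)$. On subsets of $\spn(\sigma)$ this is the volume used in \cite{NR}. Let $\gamma_\sigma=\det(u_\rho*u_\eta)_{\rho,\eta\in\sigma}$, with $\gamma_0=1$.

\subsection{Convex values and frames}

For $z\in\R^{\Sigma(1)}$ and $\tau\in\Sigma$, set
\[
F_\tau(z)=\{v\in N_\R\mid v*u_\rho=z_\rho\text{ for }\rho\in\tau,\;\;v*u_\rho\leq z_\rho\text{ for }\rho\in\lk(\tau)\}.
\]
Thus $P=F_0(z)$ is the \textbf{normal polyhedron}. A \textbf{frame} for $z$ is a choice $m=(m_\tau)_{\tau\in\Sigma}$ of points $m_\tau\in F_\tau(z)$. Its \textbf{slacks} are the numbers
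\[
s_{\tau,\rho}=z_\rho-m_\tau*u_\rho\geq0\qquad(\rho\in\lk(\tau)),
\]
and the frame is \textbf{strict} if they are all positive. The value $z$ is \textbf{convex} if it has a frame and \textbf{strictly convex} if it has a strict frame; this is \cite[Definition~4.1]{AHK}. Every convex $z$ has a canonical \textbf{nearest frame}, in which $m_\tau$ is the point of $F_\tau(z)$ nearest to the origin.

Let $w_\tau$ be the unique point of $\spn(\tau)$ with $w_\tau*u_\rho=z_\rho$ for all $\rho\in\tau$. The value $z$ is \textbf{pseudo-cubical} if $w_\tau\in\tau$ for all $\tau$, and \textbf{cubical} if each $w_\tau$ is in the relative interior of $\tau$. For pseudo-cubical $z$, the normal complex of \cite{NR} consists of the polytopes
\[
P_{\sigma,*}(z)=\{v\in\sigma\mid v*u_\rho\leq z_\rho\text{ for all }\rho\in\sigma\}.
\]

\subsection{Normal complexes}

A \textbf{flag} of $\sigma\in\Sigma(k)$ is a chain $\cF=(\tau_0\prec\dots\prec\tau_k)$ with $\tau_0=0$ and $\tau_k=\sigma$. We always write $\tau_j=\tau_{j-1}\cup\rho_j$. Given a frame $m$, set
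\[
b_\tau=\sum_{\rho\in\tau}\frac{\gamma_{\tau\setminus\rho}}{\gamma_\tau}\,s_{\tau\setminus\rho,\rho}\,u_\rho\in\tau,
\]
and define two \textbf{cells} over $\sigma$ by taking unions over its flags:
\[
Q_\sigma(m)=\bigcup_{\cF}\conv(m_{\tau_0},\dots,m_{\tau_k}),\qquad
Q^\flat_\sigma(m)=\bigcup_{\cF}\conv(b_{\tau_0},\dots,b_{\tau_k})\subseteq\sigma.
\]
The \textbf{normal complex} $C(m)$ is the collection of the cells $Q_\sigma(m)$, and its volume is
\[
\Vol(C(m))=\sum_{\sigma\in\Sigma(d)}\omega(\sigma)\Vol_\sigma(Q_\sigma(m)).
\]
The \textbf{straightened normal complex} $C^\flat(m)$ and its volume are defined in the same way from the cells $Q^\flat_\sigma(m)$. For the nearest frame we write $C(z)$ and $C^\flat(z)$.

The cells of $C(m)$ are measured separately, and we do not claim that they are embedded together in $N_\R$. The cells of $C^\flat(m)$ lie in their own cones. Their union is therefore a compact star-shaped polyhedral subset of $|\Sigma|$ whose weighted volume is $\Vol(C^\flat(m))$.

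\begin{theorem}\label{thm:main}
Let $z$ be a convex value on a simplicial fan $\Sigma$, and let $m$ be any frame for $z$. For $0\leq k\leq d$,
\[
D(z)^k=\sum_{\sigma\in\Sigma(k)}\Vol_\sigma(Q_\sigma(m))X_\sigma=\sum_{\sigma\in\Sigma(k)}\Vol_\sigma(Q^\flat_\sigma(m))X_\sigma .
\]
In particular, if $(\Sigma,\omega)$ is tropical, then $\deg(D(z)^d)=\Vol(C(m))=\Vol(C^\flat(m))$. Moreover:
\begin{enumerate}
\item If $z$ is pseudo-cubical and $m$ is the nearest frame, then $Q_\sigma(m)=Q_\sigma^\flat(m)=P_{\sigma,*}(z)$.
\item If $\Sigma$ is complete, then the maximal cells of $C(m)$ have union $P$ and overlap in measure zero.
\item If $m$ is strict, then the simplices of $C^\flat(m)$ and their faces form a simplicial complex. Its intersection with each cone $\sigma$ is $Q_\sigma^\flat(m)$, which is piecewise linearly homeomorphic to a cube.
\end{enumerate}
\end{theorem}

\subsection{Orthogonal truncations}

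Let $z$ be convex, so that $P\neq\emptyset$. Let $p:N_\R\to P$ be the nearest-point projection, and let $h(x)=\sup_{v\in P}v*x$. Then $h\leq\phi_z$ on $|\Sigma|$, and we call $z$ \textbf{globally convex} if $h=\phi_z$ on $|\Sigma|$. Put
\[
\Vol(\Sigma\cap P)=\sum_{\sigma\in\Sigma(d)}\omega(\sigma)\Vol_\sigma(\sigma\cap P).
\]

\begin{theorem}\label{thm:trunc}
Let $z$ be a convex value on a simplicial tropical fan $(\Sigma,\omega)$.
\begin{enumerate}
\item If $z$ is globally convex, then $\deg(D(z)^d)=\sum_{\sigma\in\Sigma(d)}\omega(\sigma)\Vol_\sigma(p(\sigma))$.
\item In all cases, $\Vol(\Sigma\cap P)\leq\deg(D(z)^d)$.
\item If all $z_\rho>0$, then equality holds in \emph{(2)} if and only if $z$ is globally convex and $p(|\Sigma|)\subseteq|\Sigma|$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $u_1,u_2,u_3$ be an orthonormal basis of $\R^3$, and set $u_0=-u_1-u_2-u_3$ and $u_{12}=u_1+u_2$. Take the six cones spanned by pairs among $u_0,\dots,u_3$, with weight one, and subdivide $\cone(u_1,u_2)$ at $u_{12}$. This is a Bergman fan of $U_{3,4}$. Let $z_1=z_2=2$ and $z_0=z_3=z_{12}=1$.

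At the rays $1$ and $2$, the nearest frame has the points $(2,-1,0)$ and $(-1,2,0)$. At every other cone it has the point $w_\tau$. The volumes are as follows; by the symmetry exchanging $1$ and $2$, each of the first three columns counts twice.
\[
\begin{array}{c|cccc|c}
\sigma&\{1,12\}&\{1,3\}&\{0,1\}&\{0,3\}&\text{total}\\\hline
Q_\sigma(m)&3/2&4&19/3&10/3&27\\
\sigma\cap P&1/2&2&19/3&10/3&21\\
P_{\sigma,*}(z)&1/2&4&25/3&10/3&29
\end{array}
\]
The degree is $27$, so neither truncation considered in \cite{NR} computes it.
\end{example}

\section{Volume computations}

In this section we prove Theorem~\ref{thm:main}. The geometric point is that nonnegative slacks prevent the simplices in a cell from overlapping.

\begin{lemma}\label{lem:simplices}
Let $I$ be a set of size $k$. For each $S\subseteq I$, let $y_S\in\R^I_{\geq0}$ vanish outside $S$. To an ordering $i_1,\dots,i_k$ of $I$, associate $\conv(y_{S_0},\dots,y_{S_k})$, where $S_j=\{i_1,\dots,i_j\}$. This set has Lebesgue measure $\frac1{k!}\prod_j(y_{S_j})_{i_j}$, and the sets for distinct orderings have disjoint interiors.

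If each $y_S$ is positive on $S$, then a point has at most one expression as a positive combination of the $y_S$ along a chain of nonempty sets.
\end{lemma}

\begin{proof}
We have $y_\emptyset=0$, and the matrix of $y_{S_1},\dots,y_{S_k}$ is triangular. This gives the measure.

Suppose that its diagonal entries are positive and that $x=\sum_{j\geq1}\lambda_jy_{S_j}$ with all $\lambda_j>0$. Then $x-\lambda_ky_I$ is positive on $S_{k-1}$ and vanishes at $i_k$, where $y_I$ is positive. Hence
\[
\lambda_k=\max\{t\mid x-ty_I\geq0\},
\]
and $i_k$ is the only zero coordinate of $x-\lambda_ky_I$. So $x$ determines $\lambda_k$ and $i_k$. Repeating the argument on $S_{k-1}$, we see that $x$ determines the ordering.

In the last assertion, the largest set $S$ of the chain must be the support of $x$, and its coefficient must be $\max\{t\mid x-ty_S\geq 0\}$. Subtract this term and repeat.
\end{proof}

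\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a flag $\cF$ of $\sigma\in\Sigma(k)$, put $s(\cF)=\prod_{j=1}^ks_{\tau_{j-1},\rho_j}$. We claim that
\begin{equation}\label{eq:flagsum}
\Vol_\sigma(Q_\sigma(m))=\sum_\cF s(\cF)=\Vol_\sigma(Q^\flat_\sigma(m)).
\end{equation}
For the first equality, apply Lemma~\ref{lem:simplices} with $I=\sigma$ and $y_S=(z_\rho)_{\rho\in\sigma}-\pi_\sigma(m_{\sigma\setminus S})$. The flag $\cF$ corresponds to the ordering $\rho_k,\dots,\rho_1$.

For the second, let $y_S$ be the coordinate vector of $b_S$ in the basis $(u_\rho)_{\rho\in\sigma}$. In this basis $\pi_\sigma$ has determinant $\gamma_\sigma$, so the simplex of $\cF$ has volume
\[
\gamma_\sigma\prod_{j=1}^k\frac{\gamma_{\tau_{j-1}}}{\gamma_{\tau_j}}s_{\tau_{j-1},\rho_j}=s(\cF).
\]

In the Chow ring, $D(z)=\sum_\rho(z_\rho-m_\tau*u_\rho)X_\rho$ for every $\tau$. The coefficients with $\rho\in\tau$ vanish, so
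\begin{equation}\label{eq:step}
D(z)X_\tau=\sum_{\rho\in\lk(\tau)}s_{\tau,\rho}X_{\tau\cup\rho}.
\end{equation}
Applying this $k$ times gives $D(z)^k=\sum_{\sigma\in\Sigma(k)}\sum_\cF s(\cF)X_\sigma$. With \eqref{eq:flagsum}, this proves the volume formulas.

(1) Write $w_\tau=\sum_{\rho\in\tau}a_{\tau,\rho}u_\rho$. The vector $w_\tau-w_{\tau\setminus\rho}$ is orthogonal to $\tau\setminus\rho$. It is therefore $a_{\tau,\rho}$ times the component of $u_\rho$ orthogonal to $\tau\setminus\rho$, and that component has squared length $\gamma_\tau/\gamma_{\tau\setminus\rho}$. Pairing with $u_\rho$ gives
\begin{equation}\label{eq:cubical}
z_\rho-w_{\tau\setminus\rho}*u_\rho=a_{\tau,\rho}\,\gamma_\tau/\gamma_{\tau\setminus\rho}.
\end{equation}
Thus $z$ is pseudo-cubical exactly when $(w_\tau)$ is a frame, as in \cite[Proposition~3.1]{NR}. Since $w_\tau$ is the shortest vector satisfying the equations of $F_\tau(z)$, this frame is then the nearest frame, and \eqref{eq:cubical} gives $b_\tau=w_\tau$. Finally, the simplices $\conv(w_{\tau_0},\dots,w_{\tau_k})$ triangulate $P_{\sigma,*}(z)$ by \cite[Proposition~3.11]{NR}.

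(2) Each point of $F_\tau(z)$ gives a linear function supporting $\phi_z$ near the relative interior of $\tau$. When $\Sigma$ is complete, it follows that $\phi_z$ is a convex function on $N_\R$, and that these linear functions support it everywhere. Hence $F_\tau(z)$ is the face of the polytope $P$ cut out by the equations of $\tau$. In particular, all cells lie in $P$.

Let $v\in F_\tau(z)$ with $v\neq m_\tau$. The ray from $m_\tau$ through $v$ leaves $F_\tau(z)$ at a point of some $F_{\tau\cup\rho}(z)$. For maximal $\tau$ the face is a single point. By descending induction, $F_\tau(z)$ is covered by the simplices of chains beginning at $\tau$, so the cells cover $P$.

If $v$ is interior to the simplex of a flag $\cF$, then the successive exit points are relatively interior to $F_{\tau_1}(z)\supset F_{\tau_2}(z)\supset\cdots$, each a facet of the preceding face. The outer normals of these facets determine $\rho_1,\rho_2,\dots$. So $v$ determines $\cF$, and the simplices have disjoint interiors.

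(3) For a strict frame, $b_\tau$ is in the relative interior of $\tau$. The last assertion of Lemma~\ref{lem:simplices} shows that distinct chains of cones give disjoint open simplices, and such a simplex meets $\sigma$ only if its chain consists of faces of $\sigma$. The chains of faces of $\sigma$ also index the standard triangulation of $[0,1]^\sigma$.
\end{proof}

\begin{remark}
Let $m^1,\dots,m^d$ be frames for $z^1,\dots,z^d$. For $\lambda_i\geq0$, the sum $\sum\lambda_im^i$ is a frame for $\sum\lambda_iz^i$. By \eqref{eq:flagsum}, the volume of each of its cells is a polynomial in $\lambda$ with nonnegative coefficients. Let $\MVol(m^1,\dots,m^d)$ be $1/d!$ times the coefficient of $\lambda_1\cdots\lambda_d$ in the total volume. Comparing coefficients in Theorem~\ref{thm:main} gives
\[
\deg(D(z^1)\cdots D(z^d))=\MVol(m^1,\dots,m^d).
\]
This extends the mixed formula of \cite{NOR} to all convex values. In general, sums of cells are taken vertex by vertex; in the pseudo-cubical case they are the Minkowski sums used in \cite{NOR}.
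\end{remark}

\section{Normal maps}

We next allow the cells to be curved. This shows that convexity is necessary, and it supplies the main tool for Theorem~\ref{thm:trunc}.

Let $\square_\sigma=[0,1]^\sigma\subseteq\R^{\Sigma(1)}$. A \textbf{normal map} for $z$ is a Lipschitz map $g:\bigcup_\sigma\square_\sigma\to N_\R$ such that, for every ray $\rho$, the function
\[
t_\rho(x)=g(x)*u_\rho-z_\rho
\]
vanishes wherever $x_\rho=1$. Its Jacobian $J_\sigma=\det(\partial_\eta t_\rho)_{\rho,\eta\in\sigma}$ is defined almost everywhere on $\square_\sigma$, with $J_0=1$.

We use Stokes' formula $\int dh_1\wedge\dots\wedge dh_k=\int_\partial h_1\,dh_2\wedge\dots\wedge dh_k$ for Lipschitz functions on a cube. It follows from the smooth case by mollification, because Jacobian minors of uniformly Lipschitz maps converge weakly under uniform convergence.

\begin{proposition}\label{prop:stokes}
For any $z\in\R^{\Sigma(1)}$ and any normal map for $z$,
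\[
D(z)^k=k!\sum_{\sigma\in\Sigma(k)}\Big(\int_{\square_\sigma}J_\sigma\Big)X_\sigma.
\]
\end{proposition}

\begin{proof}
Write the right-hand side as $k!\,Z_k$. It suffices to show that $kZ_k=D(z)Z_{k-1}$. For $\tau\in\Sigma(k-1)$ and any ray $\rho$, define a function on $\square_\tau$ by
\[
E_{\tau,\rho}=\det\begin{pmatrix}t_\rho&(\partial_\eta t_\rho)_{\eta\in\tau}\\(t_\xi)_{\xi\in\tau}&(\partial_\eta t_\xi)_{\xi,\eta\in\tau}\end{pmatrix}.
\]
For $\sigma=\{\rho_1,\dots,\rho_k\}$, consider the form $\sum_i(-1)^{i-1}t_{\rho_i}\bigwedge_{j\neq i}dt_{\rho_j}$ on $\square_\sigma$. Its differential is $kJ_\sigma\,dx$, and it vanishes on each facet $x_\rho=1$. Stokes' formula gives
\[
k\int_{\square_\sigma}J_\sigma=-\sum_{\rho\in\sigma}\int_{\square_{\sigma\setminus\rho}}E_{\sigma\setminus\rho,\rho}.
\]
Now $E_{\tau,\rho}=0$ for $\rho\in\tau$, and $X_\tau X_\rho=0$ for $\rho\notin\tau\cup\lk(\tau)$. Therefore
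\[
kZ_k=-\sum_{\tau\in\Sigma(k-1)}X_\tau\int_{\square_\tau}\sum_{\rho\in\Sigma(1)}E_{\tau,\rho}X_\rho.
\]
The class $\sum_\rho t_\rho X_\rho$ is constant and equal to $-D(z)$, so its derivatives vanish. By linearity of the determinant in its first row, the integrand is $-D(z)J_\tau$.
\end{proof}

\begin{proposition}\label{prop:optimal}
If $z$ has a normal map with $J_\sigma>0$ almost everywhere for all $\sigma\in\Sigma$, then $z$ is convex. Every strictly convex $z$ has such a map.
\end{proposition}

\begin{proof}
We show by induction on $\dim\sigma$ that $t_\rho\leq0$ on $\square_\sigma$ for $\rho\in\sigma$. Consider the form $\max(t_\rho,0)\bigwedge_{\eta\in\sigma\setminus\rho}dt_\eta$. It vanishes on every facet $x_\eta=1$ and, by induction, on the facets $x_\eta=0$ with $\eta\neq\rho$. Hence
\[
\int_{\square_\sigma\cap\{t_\rho>0\}}J_\sigma=-\int_{\square_{\sigma\setminus\rho}}\max(t_\rho,0)\,J_{\sigma\setminus\rho}\leq0.
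\]
The relatively open set $\square_\sigma\cap\{t_\rho>0\}$ is therefore empty. It follows that the values of $g$ at the indicator vectors $\mathbf 1_\tau$ form a frame.

Conversely, given a strict frame, set $g(\mathbf 1_\tau)=m_\tau$ and extend affinely over the standard triangulation of each cube. On the simplex of $\cF$ we have $\partial_{\rho_j}g=m_{\tau_j}-m_{\tau_{j-1}}$. The Jacobian matrix is thus triangular, with determinant $s(\cF)>0$.
\end{proof}

\section{The volume of an orthogonal truncation}

This section proves Theorem~\ref{thm:trunc}. Throughout, $(\Sigma,\omega)$ is tropical.

\subsection{Globally convex values}

We recall some standard facts about the projection $p$. It is Lipschitz, and it is the gradient of the convex function
\[
f(x)=\max_{v\in P}\big(v*x-\tfrac12|v|^2\big),
\]
where the maximum is attained at $v=p(x)$. Let $K_F$ be the outer normal cone of a face $F$ of $P$. The polyhedra $F+K_F$ cover $N_\R$, and on $F+K_F$ the map $p$ is the orthogonal projection onto the affine hull of $F$.

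For $R>0$, let $\sigma_R=\{\sum_{\rho\in\sigma}x_\rho u_\rho\mid0\leq x_\rho\leq R\}$. Let $|\Sigma|_R$ be the union of the $\sigma_R$, and let $\partial_R\subseteq|\Sigma|_R$ be the set where some coordinate equals $R$.

\begin{lemma}\label{lem:proj}
If $z$ is globally convex, then $g(x)=p(R\sum x_\rho u_\rho)$ is a normal map for $z$ for all large $R$.
\end{lemma}

\begin{proof}
There are finitely many triples $(\rho,\sigma,F)$ with $\rho\in\sigma$. So it suffices to show that, if the coordinate $x_\rho$ is unbounded on $\sigma\cap(F+K_F)$, then $v*u_\rho=z_\rho$ for all $v\in F$.

In that case the recession cone of this polyhedron contains a vector $y=\sum y_\eta u_\eta\in\sigma$ with $y_\rho>0$. Write $y=a+n$, with $a$ in the recession cone of $F$ and $n\in K_F$. Then $a*n=0$ and $a*u_\eta\leq0$ for all $\eta$, so $|a|^2=a*y\leq0$. Thus $y\in K_F$. For $v\in F$ we obtain $v*y=h(y)=\sum y_\eta z_\eta$, which forces $v*u_\rho=z_\rho$.
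\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trunc} for globally convex $z$]
On $|\Sigma|\cap P$ we have $|x|^2\leq\phi_z(x)$, so this set is bounded. Take $R$ large enough that it lies in $|\Sigma|_R$ and that Lemma~\ref{lem:proj} applies.

Let $\tilde f$ be a convex function on $N_\R$ whose gradient is locally Lipschitz and agrees with $p$ on $\partial_R$. Let $H_\sigma(\tilde f)\geq0$ be the Hessian determinant of $\tilde f|_{\spn(\sigma)}$ in orthonormal coordinates. Proposition~\ref{prop:stokes} applies to $g(x)=\nabla\tilde f(R\sum x_\rho u_\rho)$, for which $J_\sigma=R^d\gamma_\sigma H_\sigma(\tilde f)$ when $\sigma\in\Sigma(d)$. It gives
\begin{equation}\label{eq:mass}
\deg(D(z)^d)=\sum_{\sigma\in\Sigma(d)}\omega(\sigma)\int_{\sigma_R}H_\sigma(\tilde f)\,d\Vol_\sigma.
\end{equation}

First take $\tilde f=f$. The gradient of $f|_{\spn(\sigma)}$ is $p$ followed by orthogonal projection to $\spn(\sigma)$. This piecewise affine map has convex fibers, so it is injective on the union of the open pieces where it is nonsingular. The integral in \eqref{eq:mass} is therefore $\Vol_\sigma(p(\sigma_R))$, and letting $R\to\infty$ proves (1). Since $f(x)=\frac12|x|^2$ on $P$, we have $H_\sigma(f)=1$ almost everywhere on $\sigma\cap P$. This proves (2).

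Now assume that all $z_\rho>0$. Then the origin is interior to $P$, and $|\Sigma|\cap\partial P$ has dimension less than $d$. If $p(|\Sigma|)\subseteq|\Sigma|$, then $p$ maps $\sigma\setminus P$ into this set. Hence $H_\sigma(f)=0$ almost everywhere on $\sigma\setminus P$, and equality holds in (2).

Suppose instead that $y\in|\Sigma|$ and that $a=p(y)$ has distance $\delta>0$ from $|\Sigma|$. Put $c=\delta^2/8$. For $v\in N_\R$, consider the convex function
\[
\psi_v(x)=f(x)-v*x+\tfrac12|v|^2.
\]
It equals $\frac12|x-v|^2$ on $P$, and $\psi_a(y)=0$. Fix $v$ in the interior of $P$, close enough to $a$ that
\[
\psi_v(y)<c\qquad\text{and}\qquad\psi_v>3c\;\text{ on }|\Sigma|\cap P.
\]
Because $v$ is interior to $P$, the function $\psi_v$ tends to infinity with $|x|$. Enlarge $R$ so that $y\in|\Sigma|_R$ and $\psi_v>3c$ on $\partial_R$. Then choose $\epsilon>0$ with $\frac\epsilon2|x|^2\leq c$ on $|\Sigma|_R$.

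Let $\theta:\R\to\R$ be smooth and convex, with $\theta'=0$ on $(-\infty,c]$ and $\theta'=1$ on $[2c,\infty)$. The function $(s,t)\mapsto\theta(s-t)+t$ is convex and nondecreasing in each variable. Hence
\[
\tilde f(x)=\theta\big(\psi_v(x)-\tfrac\epsilon2|x|^2\big)+\tfrac\epsilon2|x|^2+v*x
\]
is convex, and its gradient is locally Lipschitz. The gradient equals $p$ on $|\Sigma|_R\cap\{\psi_v>3c\}$, a set that contains both $\partial_R$ and $|\Sigma|\cap P$. Near $y$, it equals $v+\epsilon x$.

Thus \eqref{eq:mass} applies to $\tilde f$. The integrand is nonnegative, it is $1$ on $|\Sigma|\cap P$, and it is $\epsilon^d$ on a set of positive measure disjoint from $P$. The inequality in (2) is therefore strict.
\end{proof}

\subsection{General convex values}

To compare $\phi_z$ with $h$, we need a strict monotonicity statement and a change of fan structure.

\begin{lemma}\label{lem:monotone}
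If $y\leq z$ are convex values, then $\deg(D(y)^d)\leq\deg(D(z)^d)$. The inequality is strict if $y\neq z$ and all $y_\rho>0$.
\end{lemma}

\begin{proof}
The difference of the two degrees is
\[
\sum_\rho(z_\rho-y_\rho)\sum_{i=0}^{d-1}\deg\big(X_\rho D(z)^iD(y)^{d-1-i}\big),
\]
and every term is nonnegative by \eqref{eq:step}.

For strictness, call a cone $\tau$ \emph{loose} if some $v\in F_\tau(y)$ has $s_\eta=y_\eta-v*u_\eta>0$ for all $\eta\in\lk(\tau)$. Suppose that $\tau$ is loose and not maximal. Let $\bar u_\eta$ be the component of $u_\eta$ orthogonal to $\tau$, and choose $\rho\in\lk(\tau)$ maximizing $|\bar u_\rho|/s_\rho$. For $\eta\in\lk(\tau\cup\rho)$, the vectors $\bar u_\rho$ and $\bar u_\eta$ are independent, so
\[
\frac{s_\rho\,\bar u_\rho*u_\eta}{|\bar u_\rho|^2}<\frac{s_\rho|\bar u_\eta|}{|\bar u_\rho|}\leq s_\eta.
\]
The point $v+s_\rho\bar u_\rho/|\bar u_\rho|^2$ thus shows that $\tau\cup\rho$ is loose. Iterating this and using \eqref{eq:step}, we find that $\deg(X_\rho D(y)^{d-1})>0$ for every loose ray $\rho$.

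It remains to find a loose ray with $z_\rho>y_\rho$. Let $c=\max_\eta z_\eta/y_\eta>1$. Among the rays attaining this maximum, choose $\rho$ maximizing $|u_\rho|/y_\rho$. Put $\ell=y_\rho u_\rho/|u_\rho|^2$, choose $n\in F_\rho(z)$, and set $v=(\ell+Tn)/(1+Tc)$ for $T>0$. Then $v*u_\rho=y_\rho$, and for $\eta\in\lk(\rho)$,
\[
(1+Tc)(y_\eta-v*u_\eta)\geq(y_\eta-\ell*u_\eta)+T(cy_\eta-z_\eta).
\]
The second bracket is nonnegative. When it vanishes, the first is positive, by the choice of $\rho$ and the Cauchy--Schwarz inequality. Taking $T$ large shows that $\rho$ is loose.
\end{proof}

Let $\Sigma'$ be a simplicial refinement of $\Sigma$. For $d$-dimensional cones $\sigma'\subseteq\sigma$, define $\omega'(\sigma')$ by $\omega'(\sigma')\Vol_{\sigma'}=\omega(\sigma)\Vol_\sigma$. The next lemma is standard \cite{AR,Ross}; frames give a short proof.

\begin{lemma}\label{lem:refine}
The fan $(\Sigma',\omega')$ is tropical. If $z$ is convex, then $z'=(\phi_z(u_\rho))_{\rho\in\Sigma'(1)}$ is convex, and $\deg(D(z')^d)=\deg(D(z)^d)$.
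\end{lemma}

\begin{proof}
The weights are chosen so that $\omega(\sigma)\bigwedge_{\rho\in\sigma}u_\rho$ is unchanged up to orientation. At a $(d-1)$-cone of $\Sigma'$ passing through the interior of a maximal cone of $\Sigma$, the two sides therefore cancel. At any other $(d-1)$-cone, the balancing condition is that of $\Sigma$.

Call the smallest cone $\tau\in\Sigma$ containing $\tau'\in\Sigma'$ its carrier. A frame $m$ for $z$ gives a frame for $z'$ by $m_{\tau'}=m_\tau$. Let $\cF'$ be a flag of a maximal cone $\sigma'$. Then $s(\cF')=0$ unless the carriers strictly increase, in which case they form a flag $\cF$ of some $\sigma\in\Sigma(d)$. Each $\cF$ arises exactly once, since $\tau'_j$ must be the unique $j$-cone inside $\tau_j$ that has $\tau'_{j-1}$ as a facet.

Write $u_{\rho_j'}\equiv c_ju_{\rho_j}$ modulo $\spn(\tau_{j-1})$. Then $s(\cF')=s(\cF)\prod c_j$ and $\omega'(\sigma')=\omega(\sigma)/\prod c_j$. The two degrees agree term by term.
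\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:trunc}]
The function $h$ is finite and piecewise linear on $|\Sigma|$. Choose $\Sigma'$ so that $h$ is linear on its cones, and set $y=(h(u_\rho))_{\rho\in\Sigma'(1)}\leq z'$. The normal polyhedron of $y$ is $P$. A point of $P$ maximizing the pairing with $\sum_{\rho\in\tau'}u_\rho$ lies in $F_{\tau'}(y)$, so $y$ is convex, and it is globally convex by construction. By the case already proved and the last two lemmas,
\[
\Vol(\Sigma\cap P)=\Vol(\Sigma'\cap P)\leq\deg(D(y)^d)\leq\deg(D(z')^d)=\deg(D(z)^d).
\]
If all $z_\rho>0$, then all $y_\rho>0$. If in addition $z$ is not globally convex, then $y\neq z'$, and the second inequality is strict.
\end{proof}

\section{Examples: the limits of the cubical hypothesis}\label{sec:examples}

We close with three examples. Each holds for all inner products at once.

\subsection{A Bergman fan}

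The Bergman fan of $U_{3,6}$ with the maximal building set lies in $\R^6/\R(1,\dots,1)$. Its rays are generated by the images $u_i$ of the basis vectors and by $u_{ij}=u_i+u_j$. Its maximal cones are $\cone(u_i,u_{ij})$.

\begin{proposition}
Set $z_i=3$. Set $z_{ij}=1$ if $i$ and $j$ both lie in $\{1,2,3\}$ or both lie in $\{4,5,6\}$, and set $z_{ij}=5$ otherwise. Then $z$ is strictly convex, but $D(z)$ has no pseudo-cubical representative for any inner product.
\end{proposition}

\begin{proof}
We give a strict frame, viewing its points as linear functions. At the origin take $0$. At the ray $ij$, take the value $z_{ij}/2$ on both $u_i$ and $u_j$. At the ray $1$, take the values $(3,-3,-3,1,1,1)$ on $u_1,\dots,u_6$, and treat the other rays $i$ symmetrically. Maximal cones impose no inequalities.

Any representative $y$ of $D(z)$ differs from $z$ by a linear function. So $\sum y_i=18$, and $y_{ij}=y_i+y_j-5$ within each triple. One of the two triples $S$ has $\sum_{i\in S}y_i\leq9$. Put $u_S=\sum_{i\in S}u_i$.

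If $y$ is pseudo-cubical, then $w_i$ is a nonnegative multiple of $u_i$, and $w_i\in F_i(y)$ by \eqref{eq:cubical}. For $S=\{i,j,k\}$, this gives
\[
w_i*u_S=w_i*(u_{ij}+u_{ik}-u_i)\leq y_i+y_j+y_k-10<0.
\]
Hence $u_i*u_S<0$ for each $i\in S$. Summing over $S$ gives $|u_S|^2<0$, a contradiction.
\end{proof}

\subsection{A toric threefold}

\begin{proposition}
There is a complete projective unimodular fan in $\R^3$ on which no strictly convex value is pseudo-cubical for any inner product. In particular, it has no cubical values.
\end{proposition}

\begin{proof}
Let $\epsilon=1/n$ with $n\geq3$. For each cyclic permutation $(i,j,k)$ of $(1,2,3)$, set
\[
a_k=2e_i+e_j+\epsilon e_k,\qquad a_k'=e_i+2e_j-\epsilon e_k.
\]
Perform stellar subdivisions of the fan of octants at $a_3,a_1,a_2,a_1',a_2',a_3'$, in this order. The vector $a_1$ is interior to $\cone(e_2,e_3,a_3)$, the vector $a_2$ is interior to $\cone(e_3,e_1,a_3)$, and the $a_k'$ lie in three other octants. The resulting projective fan therefore contains the six unimodular cones $\cone(e_i,e_j,a_k)$ and $\cone(e_i,e_j,a_k')$. Further stellar subdivisions make it unimodular without changing any unimodular cone \cite[Theorem~11.1.9]{CLS}. Call the result $\Sigma_n$.

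Suppose that, for infinitely many $n$, some strictly convex $z$ on $\Sigma_n$ is pseudo-cubical for an inner product with matrix $G$. Rescale $G$ so that the largest diagonal entry of $H=G^{-1}$ is $1$. All entries of $H$ then lie in $[-1,1]$. The six cones are cyclically symmetric, so after passing to a subsequence we may assume that $H_{33}=1$ and that $H$ converges. Put
\[
\tau=\cone(e_1,e_2),\qquad\sigma=\cone(e_1,e_2,a_3),\qquad\sigma'=\cone(e_1,e_2,a_3').
\]

For a row vector $\ell$, the orthogonal projection onto $\ker\ell$ is
\[
x\mapsto x-\frac{\ell x}{\ell H\ell^{T}}H\ell^T.
\]
Each facet of $\sigma$ or $\sigma'$ spans a plane $\ker\ell$ with $\ell\to(0,0,1)$. Since $H_{33}=1$, the projections onto all of these planes converge to a single projection onto the plane $x_3=0$.

We have $a_3+a_3'=3(e_1+e_2)$, so strict convexity at $\tau$ prevents $z$ from vanishing on both $\sigma$ and $\sigma'$. Suppose that $w_\sigma\neq0$ along a subsequence; the other case is symmetric. Let $\|\cdot\|$ be a fixed norm on $\R^3$. Since $w_\sigma\in\sigma$, we may assume that $w_\sigma/\|w_\sigma\|$ converges to a nonzero vector $w$ in the plane $x_3=0$.

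For each facet $\pi$ of $\sigma$, the point $w_\pi\in\pi$ is the orthogonal projection of $w_\sigma$, so $w_\pi/\|w_\sigma\|\to w$. The two facets containing $a_3$ give
\[
w\in\cone(e_1,2e_1+e_2)\cap\cone(e_2,2e_1+e_2)=\cone(2e_1+e_2).
\]
The facet $\tau$ then shows that $w_\tau$ is eventually nonzero and that its direction tends to that of $2e_1+e_2$. It follows that $w_{\sigma'}\neq0$ too. The same argument applied to $\sigma'$ shows that the direction of $w_\tau$ tends to that of $e_1+2e_2$. This is a contradiction, so $\Sigma_n$ has the stated property for all large $n$. Cubical values are strictly convex by \eqref{eq:cubical}, which gives the last assertion.
\end{proof}

\subsection{A cell that cannot be convex}

\begin{proposition}
There are a tropical $2$-fan, a strictly convex divisor on it, and a cone $\sigma$ such that $Q_\sigma(m)$ is nonconvex for every inner product, every representative, and every frame $m$.
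\end{proposition}

\begin{proof}
In $\R^6$, take the seven planes with bases
\begin{gather*}
(e_1,e_2),\qquad(e_1,\,3e_1+e_2\pm e_3),\qquad(e_2,\,e_1+3e_2\pm e_4),\\
(e_1+e_5,\,e_2+e_6),\qquad(e_1-e_5,\,e_2-e_6).
\end{gather*}
Divide each plane into the four quadrants of its basis, with weight one. Any two of the planes meet in $0$, $\R e_1$, or $\R e_2$, so this is a tropical fan. Define $z$ as follows:
\begin{itemize}
\item $z=1$ at $e_1,e_2$, and $z=3$ at their negatives;
\item $z=1$ at $3e_1+e_2\pm e_3$ and $e_1+3e_2\pm e_4$, and $z=10$ at their negatives;
\item $z=1/4$ at the eight rays of the last two planes.
\end{itemize}
Strict convexity at $e_1$ and $-e_1$ is shown by the linear functions $x_1-\frac52x_2$ and $-3x_1$, and the rays $\pm e_2$ are symmetric. At the origin and at the remaining rays it follows from $z>0$, since the link of each of those rays is a pair of opposite vectors.

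Let $\sigma=\cone(e_1,e_2)$ and let $m$ be any frame. Averaging the inequalities for $3e_1+e_2\pm e_3$ gives $m_{e_1}*e_2\leq-2$, and likewise $m_{e_2}*e_1\leq-2$. The last two planes give $|m_0*e_i|\leq\frac14$ for $i=1,2$. In the coordinates $(1-v*e_1,\,1-v*e_2)$, the image of $Q_\sigma(m)$ is therefore
\[
\conv\big(0,(\alpha,0),y\big)\cup\conv\big(0,(0,\beta),y\big)\quad\text{with }\alpha,\beta\geq3\text{ and }y\in[0,\tfrac54]^2.
\]
The point $(\frac32,\frac32)$ lies in the convex hull of this set but in neither triangle. Changing the representative only translates the frames.
\end{proof}

\begin{thebibliography}{BDNPP26}

\bibitem[AHK18]{AHK} K.~Adiprasito, J.~Huh, and E.~Katz. Hodge theory for combinatorial geometries. \emph{Ann. of Math. (2)}, 188:381--452, 2018.

\bibitem[APW26]{APW} O.~Amini, M.~Piquerez, and L.~Wu. On solutions to tropical Monge--Amp\`ere equations. arXiv:2610.25602.

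\bibitem[AR10]{AR} L.~Allermann and J.~Rau. First steps in tropical intersection theory. \emph{Math. Z.}, 264:633--670, 2010.

\bibitem[BBS19]{BBS} A.~M. Botero, J.~I. Burgos Gil, and M.~Sombra. Convex analysis on polyhedral spaces. arXiv:1911.04821.

\bibitem[BDNPP26]{BDNPP} S.~Backman, G.~Dorpalen-Barry, A.~Nathanson, E.~Partida, and N.~Prime. Line shellings of geometric lattices. arXiv:2601.05119.

\bibitem[BMP26]{BMP} A.~M. Botero, E.~Mazzon, and L.~Pille-Schneider. Monge--Amp\`ere measures on balanced polyhedral spaces. arXiv:2603.08664.

\bibitem[CDEHL23]{CDEHL} E.~Clader, C.~Damiolini, C.~Eur, D.~Huang, and S.~Li. Multimatroids and rational curves with cyclic action. arXiv:2311.09314.

\bibitem[CLS11]{CLS} D.~A. Cox, J.~B. Little, and H.~K. Schenck. \emph{Toric varieties}. American Mathematical Society, 2011.

\bibitem[Dob17]{Dobbins} M.~G. Dobbins. Antiprismlessness, or: reducing combinatorial equivalence to projective equivalence in realizability problems for polytopes. \emph{Discrete Comput. Geom.}, 57, 2017.

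\bibitem[FW07]{FW} K.~Fukuda and C.~Weibel. A linear equation for Minkowski sums of polytopes relatively in general position. arXiv:0712.0027.

\bibitem[Lag10]{Lagerberg} A.~Lagerberg. Super currents and tropical geometry. arXiv:1008.2856.

\bibitem[Lin26]{Lin} C.~Lin. Non-archimedean Monge--Amp\`ere measures for toric metrics on subvarieties of toric varieties. arXiv:2609.12969.

\bibitem[NOR23]{NOR} L.~Nowak, P.~O'Melveny, and D.~Ross. Mixed volumes of normal complexes. arXiv:2301.05278.

\bibitem[NR21]{NR} A.~Nathanson and D.~Ross. Tropical fans and normal complexes. arXiv:2110.08647.

\bibitem[Ros23]{Ross} D.~Ross. Lorentzian fans. arXiv:2304.13176.

\bibitem[Sch20]{Schneider} R.~Schneider. On a formula for the volume of polytopes. In \emph{Geometric aspects of functional analysis II}, Lecture Notes in Math. 2266, pages 335--345. Springer, 2020.

\bibitem[Tho03]{Thomas} H.~Thomas. Cycle-level intersection theory for toric varieties. arXiv:math/0306144.

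\end{thebibliography}

\end{document}
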